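\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ri}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Attainable dispersion relations for long waves in periodic composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which higher order homogenized wave equations can be produced by a scalar periodic medium. Their coefficients are the terms $P_1,P_2,P_3,\dots$ of degree $2,4,6,\dots$ in the Taylor series of the lowest Bloch eigenvalue. The form $P_1$ is positive definite, and $-P_2$ is a sum of squares of quadratic forms. We prove that, in dimension $d\ge3$, no other restriction exists away from the boundary of this set. Every finite jet with $P_1$ positive definite and $-P_2$ in the interior of the cone of sums of squares is attained exactly by a composite of two isotropic materials of sufficiently high contrast, with a given cell and a given volume fraction. For two fixed materials, a free period and every $d\ge2$, the closure of the set of pairs $(P_1,-P_2)$ is the product of the classical G-closure and the cone of sums of squares.
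\end{abstract}

\medskip
{\bf Keywords:} G-closure, Burnett coefficients, Bloch waves, dispersion, inverse homogenization, sums of squares

\medskip
{\bf MSC:} 35B27, 35L05, 74Q20

\section{Introduction}

The speed of long waves in a periodic composite is given by the homogenized matrix, and the G-closure theorem says exactly which matrices can occur. The composite also disperses these waves. Dispersion is described by homogenized tensors of order four, six and higher. To our knowledge, the set of their possible values has not been identified in any dimension $d\ge2$. We identify it, up to its boundary, to all orders for $d\ge3$ and to fourth order for $d=2$.

We study the wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u^\eps=\nabla\cdot\big(a(x/\eps)\nabla u^\eps\big),\qquad x\in\R^d .
\end{equation}
A variable density will be useful in the proofs. We therefore call a pair $(a,\rho)$ a \emph{medium of period $L$} if $a$ is a symmetric matrix field, $\rho$ is a scalar field, and both are measurable, $L\Z^d$-periodic, bounded and uniformly positive. Unless a density is mentioned, $\rho=1$. We write $\la\cdot\ra$ for the average over a cell. The lowest Bloch eigenvalue is
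\begin{equation}\label{eq:mu}
\mu(k)=\min_u\frac{\la a\nabla u\cdot\nabla\bar u\ra}{\la\rho|u|^2\ra},
\end{equation}
where $u\ne0$ runs through the $k$-quasiperiodic functions in $H^1_{\rm loc}(\R^d)$, that is, $u(x+z)=e^{\ri k\cdot z}u(x)$ for $z\in L\Z^d$. The function $\mu$ is even, and it is analytic near $k=0$, see \cite{CV}. Thus
\begin{equation}\label{eq:Taylor}
\mu(k)=P_1(k)+P_2(k)+P_3(k)+\dots,
\end{equation}
where $P_j$ is homogeneous of degree $2j$. The series does not change if $L$ is replaced by an integer multiple. The dilation $a\mapsto a(\cdot/s)$ multiplies $P_j$ by $s^{2j-2}$. The quadratic form $P_1$ is given by the homogenized matrix, and $P_2$ is called the Burnett form. Our question is: \emph{which sequences $P_1,\dots,P_N$ come from a medium?}

\subsection*{Known results on dispersion coefficients}

Santosa and Symes \cite{SS} observed that $P_2$ shapes the solutions of \eqref{eq:wave} at times of order $\eps^{-2}$. Well-posed fourth order models with error estimates were obtained in \cite{Lamacz,DLS1,DLS2}. The forms $P_3,P_4,\dots$ enter successively on longer time scales, see \cite{BG,ALR}.

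\subsubsection*{Restrictions on the coefficients}
Conca, Orive and Vanninathan \cite{COV} represented $-P_2$ as an energy and deduced $P_2\le0$. The range of $P_2$ under variations of the microstructure has been studied since then. Conca, San Mart\'in, Smaranda and Vanninathan determined it for one-dimensional two-phase media \cite{CSSV2}, and they treated low contrast \cite{CSSV1} and laminates \cite{CSSV3}. Hashin--Shtrikman assemblages are optimized in \cite{BCGSV}. Allaire and Yamada \cite{AY} obtained bounds and numerically optimal shapes for planar cells with the symmetries of the square.

Beyond fourth order, the bounds that we know are one-dimensional. There, L\'oczi and Ketcheson \cite{LK} bound $P_3$ from both sides. They conjecture the inequality $P_1P_3\le\frac25P_2^2$ and prove it for strongly dispersive media.

\subsubsection*{Structures with prescribed spectra}
For $d\ge3$, thin connections can be routed past each other, so that a continuum can imitate a graph. Colin de Verdi\`ere \cite{CdV} combined this with a stability argument to prescribe finitely many eigenvalues of a manifold. Camar-Eddine and Seppecher \cite{CS} used thin fibres to produce nonlocal Dirichlet forms. Prescribed spectral gaps are treated in \cite{Kh}, and dispersion curves of chains with long-range springs are designed in \cite{Kazemi}. We use the graph approximation and the stability argument as well. The difficulty in our problem is to find the graph: all masses and conductances must be nonnegative, and this restricts the lowest band.

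\subsection*{New results}

\paragraph{All orders in three and more dimensions.}
The formula of \cite{COV} implies more than a sign: $-P_2$ is a sum of squares of quadratic forms. Our main result, Theorem \ref{thm:main}, is the converse for $d\ge3$. If $P_1$ is positive definite and $-P_2$ is an interior point of the cone of sums of squares, then $P_3,\dots,P_N$ can be chosen arbitrarily, and a two-phase composite has exactly these coefficients. In particular, no inequality of the kind proposed in \cite{LK} holds for $d\ge3$. The central step is algebraic. The responses of spring networks form a convex cone that is invariant under $X\mapsto X/(1+X)$, and such a cone cannot be constrained beyond its first two components.

\paragraph{Two given materials.}
In Section \ref{sec:two} the two materials are fixed and $d\ge2$. We show that the pairs $(P_1,-P_2)$ fill, up to the boundary, the product of the G-closure and the cone of sums of squares.

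\paragraph{Prescribed wave propagation.}
In Section \ref{sec:waves} we deduce that \eqref{eq:wave} can imitate any admissible dispersion law on time intervals of length $\eps^{-M}$, for any given $M$. We also list the cases that our results leave open.

\section{Composites with prescribed dispersion}

We state the main theorem in Subsection \ref{ss:main} and reduce it to three lemmas in Subsection \ref{ss:proof}. The algebraic lemma is proved in Subsection \ref{ss:network}, the two analytic ones in Section \ref{sec:approx}.

\subsection{Main realization result}\label{ss:main}

Let $\cH_j$ be the space of real forms of degree $2j$ on $\R^d$. We identify $\cH_1$ with the symmetric matrices. We set $V_N=\cH_1\oplus\dots\oplus\cH_N$ and multiply in $V_N$ by discarding all terms of degree above $2N$. The \emph{jet} of a medium is $J_N=P_1+\dots+P_N\in V_N$. Finite-dimensional spaces carry the maximum norm of a fixed basis.

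Let $\Sigma\subset\cH_2$ be the cone of sums of squares of quadratic forms. It is closed and convex, and it spans $\cH_2$. Its interior is denoted by $\Sigma^\circ$.

A \emph{two-phase composite} with phases $0<\alpha<\beta$ is a medium with $\rho=1$ and $a(x)\in\{\alpha I,\beta I\}$. Its volume fraction $\theta(a)$ is the proportion of the cell in which $a=\alpha I$.

\begin{assumption}\label{ass}
We are given $N\ge2$ and $P=P_1+\dots+P_N\in V_N$ such that $P_1$ is positive definite and $-P_2\in\Sigma^\circ$.
\end{assumption}

\begin{theorem}[Attainable jets]\label{thm:main}
\leavevmode
\begin{enumerate}
\item {\bf Necessary conditions.} For every medium $(a,\rho)$, in any dimension, $P_1$ is positive definite and $-P_2\in\Sigma$. If $P_2(k)=0$ for some $k\in\R^d$, then $P_j(k)=0$ for all $j\ge2$.
\item {\bf Realization.} Let $d\ge3$ and $\theta\in(0,1)$, and let $P$ satisfy Assumption \ref{ass}. If $\alpha$ is small enough and $\beta$ is large enough, there is a two-phase composite $a$ of period one with phases $\alpha,\beta$ such that
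\[
\theta(a)=\theta,\qquad J_N(a)=P .
\]
There is also a smooth scalar coefficient of period one with jet $P$.
\end{enumerate}
\end{theorem}

For $d\ge3$, the interior of the set of all jets is therefore described by Assumption \ref{ass}, and its closure is $\{P\in V_N: P_1\ge0,\ -P_2\in\Sigma\}$. The last sentence of item 1 shows that $\Sigma^\circ$ cannot be replaced by $\Sigma$ in item 2 when $N\ge3$.

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

\begin{proof}[Proof of the necessary conditions]
We rederive the formula of \cite{COV} in a form that we need again later. Let $\phi_k=k\cdot x+\chi_k$ solve $\nabla\cdot(a\nabla\phi_k)=0$, with $\chi_k$ periodic and of mean zero. Set
\[
\sigma_k=a\nabla\phi_k,\qquad e_k=\sigma_k\cdot\nabla\phi_k .
\]
The corrector $\chi_k$ is bounded by De Giorgi's theorem. Testing its equation with $\chi_k|\psi|^2$ gives $\la e_k|\psi|^2\ra\le C\|\psi\|_{H^1}^2$ for periodic $\psi$. For real $s$, the substitution $u=e^{\ri s\phi_k}\psi$ therefore identifies $sk$-quasiperiodic $H^1_{\rm loc}$-functions with periodic ones. Since $\sigma_k$ is divergence free, the eigenvalue problem becomes
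\begin{equation}\label{eq:gauge}
-\nabla\cdot(a\nabla\psi)-2\ri s\,\sigma_k\cdot\nabla\psi+s^2e_k\psi=\mu(sk)\rho\psi .
\end{equation}
This is an analytic family of forms on $H^1$. We normalize by $\la\rho\psi\ra=\la\rho\ra$. Averaging \eqref{eq:gauge} yields $\la\rho\ra\mu(sk)=s^2\la e_k\psi\ra$. Comparing powers of $s$, we find $\psi=1-s^2w_k+O(s^3)$, where $w_k$ is periodic and
\begin{equation}\label{eq:w}
-\nabla\cdot(a\nabla w_k)=e_k-P_1(k)\rho,\qquad \la\rho w_k\ra=0 .
\end{equation}
Consequently
\begin{equation}\label{eq:COV}
\la\rho\ra P_1(k)=\la e_k\ra,\qquad
\la\rho\ra P_2(k)=-\la e_kw_k\ra=-\la a\nabla w_k\cdot\nabla w_k\ra .
\end{equation}
The first expression is positive for $k\ne0$. The map $k\mapsto w_k$ is quadratic, so its values span a finite-dimensional space. The coordinates of $w_k$ in a basis that is orthonormal for the energy product are quadratic forms $Q_r(k)$. Hence $-\la\rho\ra P_2=\sum_rQ_r^2$.

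If $P_2(k)=0$, then $w_k=0$ and $e_k=P_1(k)\rho$. In this case $\psi=1$ solves \eqref{eq:gauge}, and $\mu(sk)=s^2P_1(k)$ for small $s$.
\end{proof}

The realization passes through discrete structures. A \emph{network} $\cN$ with spacing $h>0$ consists of the following data:
\begin{itemize}
\item finitely many vertices $v$, one of which is the root $o$, with masses $m_v\ge0$ and $\sum m_v>0$;
\item finitely many edges $e=(v,v',z)$, with $z\in\Z^d$ and conductances $c_e>0$, such that the pairs $\{v,v'\}$ form a connected graph. Loops, $v=v'$, are allowed.
\end{itemize}
The edge $e$ represents a spring from $v$ to the copy of $v'$ that is shifted by $hz$. We define
\[
E_k[u]=\sum_ec_e|u_v-e^{\ri hk\cdot z}u_{v'}|^2,\qquad M[u]=\sum_vm_v|u_v|^2,\qquad
\mu_\cN(k)=\min_{M[u]=1}E_k[u].
\]
We will see that $\mu_\cN$ is even and analytic near $0$, with $\mu_\cN(0)=0$. It therefore has a jet $J_N(\cN)$.

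\begin{lemma}[Networks]\label{lem:network}
Let $P$ satisfy Assumption \ref{ass}. There are a spacing $h$ with $1/h\in\mathbb N$, a closed cube $D\subset V_N$ with center $P$, and networks $\cN_p$, $p\in D$, with
\[
J_N(\cN_p)=p .
\]
Their vertices and edges do not depend on $p$. Their masses and conductances are continuous in $p$.
\end{lemma}

We call a family of media \emph{continuous} if the coefficient depends continuously on the parameter in $L^1$ of the cell.

\begin{lemma}[Balls and tubes]\label{lem:tubes}
Let $d\ge3$, let $\cN_p$ be as in Lemma \ref{lem:network}, and let $\eta>0$. There is a continuous family of media $b_p$ of period $h$ and density one such that $|J_N(b_p)-p|\le\eta$ on $D$. All values $b_p(x)$ lie in one compact set of positive definite matrices.
\end{lemma}

To pass to two phases we use the G-closure theorem of Murat--Tartar and Lurie--Cherkaev. Let $d\ge2$, $a_-=(\theta/\alpha+(1-\theta)/\beta)^{-1}$ and $a_+=\theta\alpha+(1-\theta)\beta$. Let $G_\theta$ be the set of symmetric matrices with $a_-I\le A\le a_+I$ and
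\begin{equation}\label{eq:MT}
\begin{aligned}
\operatorname{tr}(A-\alpha I)^{-1}&\le\frac1{a_--\alpha}+\frac{d-1}{a_+-\alpha},\\
\operatorname{tr}(\beta I-A)^{-1}&\le\frac1{\beta-a_-}+\frac{d-1}{\beta-a_+}.
\end{aligned}
\end{equation}
This set is convex. Its interior $G_\theta^\circ$ is nonempty and is described by the strict inequalities.

\begin{theorem}[see Theorems 2.1.2 and 2.2.13 of \cite{Allaire}]\label{thm:G}
The homogenized matrix of a two-phase composite with volume fraction $\theta$ belongs to $G_\theta$. Conversely, let $b$ be a measurable field on a cube with values in $G_\theta$. Then $b$ is the H-limit of fields with values in $\{\alpha I,\beta I\}$ for which the indicator function of the phase $\alpha$ converges weakly to $\theta$.
\end{theorem}

\begin{lemma}[Two-phase families]\label{lem:two}
Let $q$ vary in a closed cube. Let $\theta_q\in(0,1)$ be continuous, and let $b_q$ be a continuous family of media of period $L$ with values in $G_{\theta_q}$. For every $\eta>0$ there is a continuous family of two-phase composites $a_q$ of period $L$ with
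\[
|\theta(a_q)-\theta_q|\le\eta,\qquad |J_N(a_q)-J_N(b_q)|\le\eta\qquad\text{for all }q .
\]
Moreover, $J_N$ is $L^1$-continuous on the media of period $L$ with $\alpha I\le a\le\beta I$.
\end{lemma}

Exact values are obtained from Brouwer's theorem.

\begin{remark}\label{rem:Brouwer}
Let $g$ be continuous on the closed cube with center $q_0$ and radius $r$, and let $|g(q)-q|\le r$. Then $g$ takes the value $q_0$. Indeed, $q\mapsto q_0+q-g(q)$ maps the cube into itself and has a fixed point.
\end{remark}

\begin{proof}[Proof of the realization statement]
Take $D$ from Lemma \ref{lem:network}. We may decrease its radius $r$ so that $[\theta-r,\theta+r]\subset(0,1)$. Take $b_p$ from Lemma \ref{lem:tubes} with $\eta=r/2$. These media also have period one.

If $\alpha$ is small and $\beta$ is large, all values of the $b_p$ lie in $G_{\hat\theta}$ for all $|\hat\theta-\theta|\le r$. To see this, let $\alpha\to0$ and $\beta\to\infty$. Then $a_-\to0$ and $a_+\to\infty$. In the first line of \eqref{eq:MT}, the left side stays bounded and the right side tends to infinity. In the second line, multiplied by $\beta$, the two sides tend to $d$ and to $1+(d-1)/\hat\theta>d$.

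We apply Lemma \ref{lem:two} with $q=(\hat\theta,p)$, $\theta_q=\hat\theta$, $b_q=b_p$ and $\eta=r/4$. The continuous map $g(q)=(\theta(a_q),J_N(a_q))$ satisfies $|g(q)-q|\le3r/4$. By Remark \ref{rem:Brouwer} it takes the value $(\theta,P)$.

For a smooth coefficient, we mollify the family $a_{(\theta,p)}$. The family is compact in $L^1$, so a fine mollification changes all jets by at most $r/4$. We then apply Remark \ref{rem:Brouwer} in the variable $p$.
\end{proof}

\subsection{Network lemma}\label{ss:network}

The following fact will be used twice.

\begin{remark}[Positive combinations]\label{rem:cone}
Let $y$ be an interior point of a closed convex cone in a finite-dimensional space. Suppose that the positive combinations of a set $X$ are dense in this cone. Then $y=\sum t_rx_r$ with $t_r>0$ and finitely many $x_r\in X$ that span the space. Under small changes of $y$ and the $x_r$, the $t_r>0$ can be adjusted continuously.

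Indeed, a convex set has the same interior as its closure. We choose a basis in $X$, subtract a small positive multiple of its sum from $y$, and write the difference as a positive combination. For the adjustment we solve for the coefficients of the basis vectors.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:network}]
{\em Step 1: The response of a network.}
By connectedness, $E_0$ is positive definite on $\{u_o=0\}$. For real $(k,\lambda)$ near $(0,0)$ we can therefore define
\[
F_\cN(k,\lambda)=\min\{E_k[u]-\lambda M[u]:\ u_o=1\}.
\]
This function is a Schur complement and hence analytic. It is even in $k$, by complex conjugation. At $(0,0)$ the minimizer is $u=1$, so $F_\cN(0,0)=0$ and $\partial_\lambda F_\cN(0,0)=-\sum m_v\neq0$.

If $F_\cN(k,\lambda)=0$, then $E_k-\lambda M$ is nonnegative and has a null vector close to $1$. This means $\lambda=\mu_\cN(k)$. By the implicit function theorem, $\mu_\cN$ is even and analytic near $0$, and $F_\cN$ is the product of $\mu_\cN(k)-\lambda$ and a nonvanishing analytic function.

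For $p\in V_N$, let $R_\cN(p)\in V_N$ be the Taylor polynomial of degree $2N$ of $k\mapsto F_\cN(k,p(k))$. It depends continuously on $p$, and
\begin{equation}\label{eq:zero}
R_\cN(p)=0\quad\Longleftrightarrow\quad J_N(\cN)=p .
\end{equation}

We use three operations on networks of a common spacing.
\begin{itemize}
\item[(i)] Multiplying all masses and conductances by $t>0$ turns $F$ into $tF$.
\item[(ii)] Gluing two networks at their roots, and adding the root masses, gives the response $F_1+F_2$.
\item[(iii)] Attaching a new massless root to the old one, by an edge with $z=0$ and conductance $1/\tau$, gives the response
\[
\min_{x\in\C}\big\{\tau^{-1}|1-x|^2+F|x|^2\big\}=\frac F{1+\tau F}.
\]
\end{itemize}
For fixed $h$, the set
\[
K=\{R_\cN(P):\ \cN\text{ a network with spacing }h\}\subset V_N
\]
is thus a convex cone that is invariant under $X\mapsto X/(1+\tau X)$. The same holds for its projections $K_j\subset V_j$.

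We will show $K=V_N$ for a suitable $h$. A convex cone that is not the whole space lies in a closed half-space through the origin. It therefore suffices to prove, for $j=2,\dots,N$, that a linear functional $\Lambda=(\Lambda_1,\dots,\Lambda_j)$ with $\Lambda\ge0$ on $K_j$ vanishes.

\smallskip
{\em Step 2: The cone $K_2$.}
Positive combinations of the forms $(z\cdot k)^2$, $z\in\Z^d$, are dense in the cone of nonnegative quadratic forms. By Remark \ref{rem:cone} there is a finite set of vectors $z$ such that, for all small $Q\in\cH_1$,
\[
P_1(k)+Q(k)=\sum_zc_z(Q)\,(z\cdot k)^2,\qquad c_z(Q)>0 .
\]
Consider a single vertex of mass one with loops $(o,o,z)$ of conductance $c_z(Q)/h^2$. Its response is $\sum_zc_z(Q)h^{-2}(2-2\cos(hz\cdot k))-\lambda$. It contributes to $K_2$ the element $Q+S_Q$, where
\[
S_Q=-P_2-\frac{h^2}{12}\sum_zc_z(Q)(z\cdot k)^4 .
\]
Since $-P_2\in\Sigma^\circ$, we can fix $h$ with $1/h\in\mathbb N$ so small that $S_0\in\Sigma^\circ$. By (iii), $K_2$ contains $Q+S_Q-\tau Q^2$ for all $\tau\ge0$. Hence
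\[
\Lambda_1(Q)+\Lambda_2(S_Q)-\tau\Lambda_2(Q^2)\ge0 .
\]
Letting $\tau\to\infty$ shows $\Lambda_2\le0$ on $\Sigma$. The choice $Q=0$ shows $\Lambda_2\ge0$ at the interior point $S_0$. Thus $\Lambda_2=0$. We are left with $\Lambda_1(Q)\ge0$ for all small $Q$, so $\Lambda_1=0$. This proves $K_2=V_2$.

\smallskip
{\em Step 3: Induction.}
Let $3\le j\le N$ and $K_{j-1}=V_{j-1}$. Choose arbitrary $Y\in\cH_1$ and $Z\in\cH_{j-1}$. By the induction hypothesis there are $Y',Z'\in\cH_j$ such that $Y+Y'$ and $Z+Z'$ belong to $K_j$. For $s>0$ we set
\[
X=s(Y+Y')+s^{j-1}(Z+Z')\in K_j
\]
and expand $X/(1+X)=X-X^2+X^3-\dots$ in $V_j$. A product of two or more factors vanishes if it contains $Y'$ or $Z'$. Since $j\ge3$, the only such product that contains $Z$ and survives is $YZ$. Therefore
\[
\frac X{1+X}=s^j\big((-1)^{j-1}Y^j-2YZ\big)+O(s^{j-1})\qquad(s\to\infty).
\]
We apply $\Lambda$, divide by $s^j$ and obtain
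\[
(-1)^{j-1}\Lambda_j(Y^j)\ \ge\ 2\Lambda_j(YZ)\qquad\text{for all }Y\in\cH_1,\ Z\in\cH_{j-1}.
\]
The right side is linear in $Z$ and bounded above, so it vanishes. The products $YZ$ span $\cH_j$, hence $\Lambda_j=0$. Now $\Lambda$ is nonnegative on $K_{j-1}=V_{j-1}$, and we conclude $\Lambda=0$. By induction, $K=V_N$.

\smallskip
{\em Step 4: The family.}
Since $K=V_N$, we can choose networks $\cN^1,\dots,\cN^n$ such that the $R_{\cN^i}(P)$ form a basis of $V_N$. We can also choose $\cN^0$ with $R_{\cN^0}(P)=-\sum_{i\ge1}R_{\cN^i}(P)$. For $p$ near $P$, the linear system
\[
R_{\cN^0}(p)+\sum_{i=1}^nt_i\,R_{\cN^i}(p)=0
\]
has a unique solution $t(p)$. It is continuous and $t_i(P)=1$, so $t_i(p)>0$ on a small cube $D$. We define $\cN_p$ by gluing $\cN^0$ and the networks $\cN^i$, scaled by $t_i(p)$. Then $R_{\cN_p}(p)=0$, and \eqref{eq:zero} concludes the proof.
\end{proof}

\section{From networks to composites}\label{sec:approx}

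The limits in this section are taken for eigenvalues at fixed real $k$. We first give a criterion under which such a limit carries over to Taylor coefficients. It allows unbounded contrast.

\subsection{Convergence of jets}

For a medium and a periodic function $\psi\in H^1_{\rm loc}$, we write $\cE[\psi]=\int a\nabla\psi\cdot\nabla\bar\psi$ and $\|\psi\|^2=\int\rho|\psi|^2$. Integrals are taken over one cell.

\begin{lemma}\label{lem:normal}
Let $\Phi:\R^d\to\R^d$ be Lipschitz with $\Phi(x)-x$ periodic, and let $\gamma>0$. Assume that, for all periodic $\psi$,
\begin{align}
\gamma\min_{c\in\C}\|\psi-c\|^2&\le\cE[\psi],\label{eq:H1}\\
\gamma\sum_{i=1}^d\int(a\nabla\Phi_i\cdot\nabla\Phi_i)\,|\psi|^2&\le\cE[\psi]+\|\psi\|^2.\label{eq:H2}
\end{align}
Then $\mu$ extends holomorphically to a ball in $\C^d$ whose radius depends only on $\gamma$, and $|\mu|\le\gamma/2$ there.

In particular, suppose that a sequence of media satisfies these conditions with one $\gamma$, and that its Bloch eigenvalues converge at every real $k$. Then the jets converge to the jet of the limit.
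\end{lemma}

\begin{proof}
The substitution $u=e^{\ri k\cdot\Phi}\psi$ leads to the forms
\[
T_k(\psi,\varphi)=\int a\big(\nabla\psi+\ri\psi\nabla(k\cdot\Phi)\big)\cdot\big(\nabla\bar\varphi-\ri\bar\varphi\nabla(k\cdot\Phi)\big)
\]
on the space $H$ of periodic functions, with norm $(\cE[\psi]+\|\psi\|^2)^{1/2}$. They are polynomial in $k\in\C^d$. By \eqref{eq:H2}, the norm of $T_k-T_0:H\to H^*$ is at most $2\gamma^{-1/2}|k|+\gamma^{-1}|k|^2$.

By \eqref{eq:H1}, the spectrum of $T_0$ in $L^2(\rho\,dx)$ consists of the simple eigenvalue $0$ and a subset of $[\gamma,\infty)$. For $|\lambda|=\gamma/2$, the inverse $(T_0-\lambda)^{-1}:H^*\to H$ thus has norm at most $2+2/\gamma$. A Neumann series inverts $T_k-\lambda$ on this circle for $|k|<r(\gamma)$. The associated Riesz projection is holomorphic in $k$ and hence of rank one, and the enclosed eigenvalue is holomorphic. For real $k$ we have $T_k\ge0$, so this eigenvalue is $\mu(k)$.

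The last claim follows from Montel's theorem, since a holomorphic function on the ball is determined by its values at real points.
\end{proof}

\subsection{Balls and tubes}

\begin{proof}[Proof of Lemma \ref{lem:tubes}]
{\em Step 1: Construction.}
Let $\T=\R^d/h\Z^d$. We choose disjoint closed balls $B_v\subset(0,h)^d$, one for each vertex. For each edge $e=(v,v',z)$ we choose a smooth arc from $\partial B_v$ to $\partial B_{v'}+hz$ that is radial near its ends. Since $d\ge3$, general position allows us to assume that the images of the arcs in $\T$ are embedded, pairwise disjoint, and meet the balls only at their end points. This is the only use of the hypothesis $d\ge3$.

We thicken the arcs to tubes $T_e=\Theta_e([0,1]\times\omega)$ with disjoint images in $\T$. Here $\omega$ is the closed unit ball of $\R^{d-1}$, and $\Theta_e$ is a smooth embedding that maps the two end faces into the two spheres. The image $U\subset\T$ of the balls and tubes is the closure of a connected Lipschitz domain. Let $a_e$ be the smooth, positive definite field on $T_e$ for which
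\[
\int_{T_e}a_e\nabla u\cdot\nabla\bar u=\frac1{|\omega|}\int_{[0,1]\times\omega}|\nabla(u\circ\Theta_e)|^2 .
\]
We fix smooth functions $\varphi_v\ge0$ of integral one, supported in the interior of $B_v$. For $0<\delta\le1$ we define a medium of period $h$ by
\[
a_{\delta,p}=\begin{cases}\delta^{-1}I&\text{in the balls},\\ c_e(p)\,a_e&\text{in }T_e,\\ \delta I&\text{in }\T\setminus U,\end{cases}
\qquad\quad
\rho_{\delta,p}=\delta^2+\sum_vm_v(p)\varphi_v .
\]

{\em Step 2: Uniform estimates.}
The constants in this step do not depend on $\delta$ and $p$. Let $\psi_U$ be the mean of a periodic function $\psi$ over $U$. We have $a_{\delta,p}\ge cI$ in $U$ and $a_{\delta,p}\ge c\delta I$ in $\T$. The Poincar\'e inequalities in $U$ and in $\T$ therefore give
\[
\int(1_U+\delta)|\psi-\psi_U|^2\le C\cE[\psi].
\]
Since $\rho_{\delta,p}\le C(1_U+\delta)$, this implies \eqref{eq:H1}. Since $\int\rho_{\delta,p}\ge c$, it also implies $|\psi_U|^2\le C(\cE[\psi]+\|\psi\|^2)$, and hence
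\begin{equation}\label{eq:weighted}
\int(1_U+\delta)|\psi|^2\le C\big(\cE[\psi]+\|\psi\|^2\big).
\end{equation}
Choose cut-off functions $\zeta_v$ with disjoint supports in $(0,h)^d$ and $\zeta_v=1$ on $B_v$. Let $\Phi(x)-x$ be the periodic extension of $-\sum_v\zeta_v(x)\,x$. Then $\Phi$ is constant on every ball, so $a_{\delta,p}\nabla\Phi_i\cdot\nabla\Phi_i\le C(1_U+\delta)$. Now \eqref{eq:weighted} yields \eqref{eq:H2}.

\smallskip
{\em Step 3: Convergence of the eigenvalue.}
Let $\delta_n\to0$, $p_n\to p$ and $k\in\R^d$. We claim that the Bloch eigenvalues $\mu_n(k)$ of the corresponding media converge to $\mu_{\cN_p}(k)$.

For the upper bound, let $(u_v)$ be a minimizer for $\cN_p$. We set $u=u_v$ in $B_v$ and
\[
u(\Theta_e(s,y))=(1-s)u_v+s\,e^{\ri hk\cdot z}u_{v'}
\]
in the tubes. Then $e^{-\ri k\cdot x}u$ defines an element of $H^1(U)$, which we extend to $H^1(\T)$. This gives a $k$-quasiperiodic function that does not depend on $n$. Its energy tends to $E_k[(u_v)]$ and its squared norm tends to one. Thus $\limsup\mu_n(k)\le\mu_{\cN_p}(k)$.

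For the lower bound, let $u_n$ be normalized minimizers in \eqref{eq:mu}. Their energies are bounded. We apply \eqref{eq:weighted} to the periodic functions $|u_n|$. It shows that $u_n$ is bounded in $L^2(B_v)$ and that $\delta_n^2\int|u_n|^2\to0$. Moreover, $\nabla u_n\to0$ in $L^2(B_v)$. Along a subsequence that realizes $\liminf\mu_n(k)$, the functions $u_n$ converge in $H^1(B_v)$ to constants $u_v$, and $M[(u_v)]=1$. The Cauchy--Schwarz inequality and the trace theorem give
\begin{align*}
\int_{T_e}a_e\nabla u_n\cdot\nabla\bar u_n
&\ge\Big|\frac1{|\omega|}\int_\omega\big(u_n(\Theta_e(0,y))-u_n(\Theta_e(1,y))\big)\,dy\Big|^2\\
&\longrightarrow\ |u_v-e^{\ri hk\cdot z}u_{v'}|^2 .
\end{align*}
Summing over the edges, we obtain $\liminf\mu_n(k)\ge\mu_{\cN_p}(k)$.

By Step 2 and Lemma \ref{lem:normal}, the jets converge to $J_N(\cN_p)=p$. The sequence $p_n\to p$ was arbitrary and $D$ is compact. We can therefore fix $\delta$ such that $|J_N(a_{\delta,p},\rho_{\delta,p})-p|\le\eta$ for all $p\in D$.

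\smallskip
{\em Step 4: Removal of the density.}
We use Moser's construction \cite{Moser} for the smooth function $\rho=\rho_{\delta,p}$. Let $f$ be a periodic solution of $\Delta f=\rho-\la\rho\ra$ and set $\rho_s=(1-s)\rho+s\la\rho\ra$. The periodic vector field $\nabla f/\rho_s$ transports $\rho_0$ into $\rho_s$. Its flow map $\Psi_p$ at $s=1$ is thus a diffeomorphism with $\Psi_p(x)-x$ periodic and $\det D\Psi_p=\rho/\la\rho\ra$. It depends continuously on $p$ in $C^1$. We set
\[
b_p=\frac1{\la\rho\ra}\left(\frac{D\Psi_p\,a_{\delta,p}\,D\Psi_p^T}{\det D\Psi_p}\right)\circ\Psi_p^{-1}.
\]
The substitution $u\mapsto u\circ\Psi_p^{-1}$ preserves $k$-quasiperiodicity. It maps the quotient \eqref{eq:mu} of $(a_{\delta,p},\rho)$ to that of $(b_p,1)$, so the two media have the same jet. Since $\delta$ is fixed, the $b_p$ are uniformly bounded and uniformly positive. They depend continuously on $p$ in $L^1$.
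\end{proof}

\subsection{Two-phase families}

We use standard properties of H-convergence, see \cite[Section 1.2]{Allaire}. It is sequentially compact on the fields with $\alpha I\le a\le\beta I$. It is local, it does not depend on boundary conditions, and it is implied by convergence in $L^1$. In particular, if periodic fields H-converge in the open cell, they H-converge in every bounded open set.

\begin{proof}[Proof of Lemma \ref{lem:two}]
By dilation we may assume $L=1$.

{\em Step 1: Continuity of $J_N$.}
Let $a_n$ H-converge to $a$, and fix $k\in\R^d$. Let $v_n$ be the $k$-quasiperiodic solutions of $-\nabla\cdot(a_n\nabla v_n)+v_n=f_n$, where $f_n$ converges weakly in $L^2$ of the cell to $f$. The $v_n$ are bounded in $H^1_{\rm loc}$, and every weak limit solves the equation with $a$ and $f$. By Rellich's theorem the convergence is strong in $L^2$. Hence the resolvents converge in operator norm, and the lowest eigenvalues converge.

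Lemma \ref{lem:normal} applies with $\Phi(x)=x$ and gives $J_N(a_n)\to J_N(a)$. In particular, $J_N$ is continuous with respect to $L^1$.

\smallskip
{\em Step 2: Reduction to finitely many media.}
Let $q_1,\dots,q_m$ be the nodes of a fine cubical grid in the parameter cube, and let $g_1,\dots,g_m$ be its multilinear hat functions. We divide the cell into the slabs
\[
S_i(q)=\Big\{x\in(0,1)^d:\ \sum_{l<i}g_l(q)<x_1<\sum_{l\le i}g_l(q)\Big\}
\]
and set $\tilde b_q=b_{q_i}$ in $S_i(q)$. This is a continuous family. Only the corners of a grid cell containing $q$ have nonempty slabs, and their number does not depend on the grid. Therefore $\|\tilde b_q-b_q\|_{L^1}\to0$ uniformly in $q$ as the grid is refined. The set of all $b_q$ is compact in $L^1$. By Step 1 we can fix the grid such that
\[
|J_N(\tilde b_q)-J_N(b_q)|\le\frac\eta2,\qquad\Big|\sum_ig_i(q)\theta_{q_i}-\theta_q\Big|\le\frac\eta2 .
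\]

{\em Step 3: Conclusion.}
Theorem \ref{thm:G} provides two-phase fields $a^i_n$ that H-converge to $b_{q_i}$. We set $a_{n,q}=a_n^i$ in $S_i(q)$. For each $n$, this is a continuous family of two-phase composites.

Let $q^n\to q$. Every compact subset of $S_i(q)$ lies in $S_i(q^n)$ for large $n$. By compactness and locality, $a_{n,q^n}$ H-converges to $\tilde b_q$. Hence
\[
J_N(a_{n,q^n})\to J_N(\tilde b_q),\qquad\theta(a_{n,q^n})\to\sum_ig_i(q)\theta_{q_i}.
\]
Both limits are continuous in $q$, so the convergence is uniform on the parameter cube. We take $a_q=a_{n,q}$ with $n$ large.
\end{proof}

\section{Composites of two given materials}\label{sec:two}

In Theorem \ref{thm:main} the contrast has to depend on the target: by Lemma \ref{lem:normal}, fixed phases and a fixed cell give a bounded set of jets. At fourth order, a large period can take the place of a large contrast. This works in the plane as well.

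\begin{theorem}[G-closure to fourth order]\label{thm:fourth}
Let $d\ge2$, $0<\alpha<\beta$ and $\theta\in(0,1)$. Let $A\in G_\theta^\circ$ and $S\in\Sigma^\circ$. For every sufficiently large $L$ there is a two-phase composite of period $L$, with phases $\alpha,\beta$ and volume fraction $\theta$, such that $P_1=A$ and $P_2=-S$.

Consequently, the set of pairs $(P_1,-P_2)$ of all such composites, with arbitrary period, has the interior $G_\theta^\circ\times\Sigma^\circ$ and the closure $G_\theta\times\Sigma$.
\end{theorem}

After a dilation, the theorem says that all pairs $(A,-sS)$ with small $s>0$ occur for the unit cell. The proof uses a weak modulation of $A$; for scalar coefficients, expansions of this type appear in \cite{CSSV1}.

\begin{proof}
The second assertion follows from the first one, Theorem \ref{thm:main}, item 1, and Theorem \ref{thm:G}.

{\em Step 1: Weak modulations.}
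Let $B_r$ be finitely many symmetric matrices and $t_r>0$. Let $\xi_r\in2\pi\Z^d\setminus\{0\}$ be distinct, also up to sign. For small $\delta$ we consider
\[
b(y)=A+\delta\sum_r\sqrt{t_r}\,B_r\cos(\xi_r\cdot y).
\]
The solutions of the cell problems depend analytically on $\delta$ in every Sobolev space. The corrector is
\[
\chi_k=-\delta\sum_r\sqrt{t_r}\,\frac{B_r\xi_r\cdot k}{A\xi_r\cdot\xi_r}\sin(\xi_r\cdot y)+O(\delta^2).
\]
Hence $e_k=Ak\cdot k+\delta\sum_r\sqrt{t_r}\,Q_{A,B_r,\xi_r}(k)\cos(\xi_r\cdot y)+O(\delta^2)$, where
\[
Q_{A,B,\xi}(k)=Bk\cdot k-2\,\frac{(A\xi\cdot k)(B\xi\cdot k)}{A\xi\cdot\xi}.
\]
We solve \eqref{eq:w} to first order and insert the result in \eqref{eq:COV}. This gives $P_1=A+O(\delta^2)$ and
\begin{equation}\label{eq:weak}
P_2=-\delta^2\sum_rt_r\,\frac{Q_{A,B_r,\xi_r}^2}{2A\xi_r\cdot\xi_r}+O(\delta^3).
\end{equation}
The remainders are locally uniform in $A$ and the $t_r$.

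\smallskip
{\em Step 2: The forms $Q_{A,B,\xi}$ are dense in $\cH_1$.}
Given a symmetric matrix $Q$, choose a real vector $\xi\ne0$ with $Q\xi=\lambda A\xi$ and set
\[
B=Q-2\lambda\,\frac{A\xi\otimes A\xi}{A\xi\cdot\xi}.
\]
Then $B\xi=-\lambda A\xi$, and therefore $Q_{A,B,\xi}=Q$. The form $Q_{A,B,\xi}$ depends only on the direction of $\xi$, and it does so continuously. Vectors $\xi\in2\pi\Z^d$ thus give a dense set of forms.

By Remark \ref{rem:cone}, $S$ equals a sum as in \eqref{eq:weak}, with $t_r>0$ and with squares that span $\cH_2$. We make the $\xi_r$ distinct up to sign by passing to integer multiples and adjusting the $t_r$. By the same remark, there are continuous functions $t_r(\hat A,\hat S)>0$, defined near $(A,S)$, with
\[
\hat S=\sum_rt_r(\hat A,\hat S)\,\frac{Q_{\hat A,B_r,\xi_r}^2}{2\hat A\xi_r\cdot\xi_r}.
\]

{\em Step 3: Conclusion.}
Let $q=(\hat\theta,\hat A,\hat S)$ vary in a small closed cube with center $(\theta,A,S)$. We set
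\[
b_q(x)=\hat A+\frac1L\sum_r\sqrt{t_r(\hat A,\hat S)}\,B_r\cos(\xi_r\cdot x/L).
\]
This is the medium of Step 1 with $\delta=1/L$, dilated by the factor $L$. Hence $J_2(b_q)=\hat A-\hat S+O(1/L)$, uniformly in $q$.

The inequalities that define $G_\theta$ are strict at $A$. If the cube is small and $L$ is large, $b_q$ therefore takes its values in $G_{\hat\theta}$. Lemma \ref{lem:two} yields composites $a_q$ for which the continuous map $q\mapsto(\theta(a_q),P_1(a_q),-P_2(a_q))$ differs from the identity by less than the radius of the cube. By Remark \ref{rem:Brouwer} it takes the value $(\theta,A,S)$.
\end{proof}

\section{Waves with a prescribed dispersion law}\label{sec:waves}

We finally translate Theorem \ref{thm:main} into a statement on solutions of \eqref{eq:wave}. The reduction to the lowest band follows \cite{SS,DLS1}.

\begin{corollary}\label{cor}
Let $d\ge3$ and $N\ge2$. Let $\Omega\ge0$ be defined near $0\in\R^d$, with $\Omega^2$ smooth and even and $\Omega(0)=0$. Assume that the Taylor polynomial of degree $2N$ of $\Omega^2$ satisfies Assumption \ref{ass}. Then there is a two-phase composite with the following property.

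Let $f\in L^2(\R^d)$ have a compactly supported Fourier transform, and let $u^\eps$ solve \eqref{eq:wave} with $u^\eps(0)=f$ and $\partial_tu^\eps(0)=0$. For small $\eps$ and all $t\ge0$,
\[
\big\|u^\eps(t)-\cos\big(t\,\Omega(-\ri\eps\nabla)/\eps\big)f\big\|_{L^2}\le C\,(\eps+\eps^{2N}t)\,\|f\|_{L^2}.
\]
The constant $C$ depends on the composite, on $\Omega$ and on the support of $\hat f$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} provides a composite with $\mu-\Omega^2=O(|k|^{2N+2})$. Since $P_1$ is positive definite, $|\sqrt\mu-\Omega|\le C|k|^{2N+1}$ near $0$.

Let $e^{\ri k\cdot y}\psi(y,k)$ be the lowest Bloch wave, normalized by $\la\psi(\cdot,k)\ra=1$. Then $\la|\psi(\cdot,k)-1|^2\ra\le C|k|^2$ for small $k$. If $\hat g$ is supported in the support of $\hat f$, we set
\[
W_\eps g(x)=(2\pi)^{-d/2}\int\hat g(k)\,e^{\ri k\cdot x}\psi(x/\eps,\eps k)\,dk .
\]
We expand $\psi$ in a Fourier series. For small $\eps$, the resulting terms have disjoint Fourier supports, and Plancherel's theorem gives $\|W_\eps g-g\|_{L^2}\le C\eps\|g\|_{L^2}$.

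Let $v(t)=\cos(t\sqrt{\mu(-\ri\eps\nabla)}/\eps)f$. Then $W_\eps v(t)$ solves \eqref{eq:wave} with the data $(W_\eps f,0)$. The solution operator for zero initial velocity is a contraction in $L^2$, so $\|u^\eps(t)-v(t)\|_{L^2}\le C\eps\|f\|_{L^2}$ for all $t$. Replacing $\sqrt\mu$ by $\Omega$ changes the phase by at most $C\eps^{2N}t$.
\end{proof}

\subsubsection*{Examples}

{\em Dependence on the dimension.} By Hilbert's theorem \cite{Hilbert}, every nonnegative quartic form in two or three variables is a sum of squares. For $d\in\{2,3\}$, every negative definite quartic form is therefore a Burnett form. This is false for $d\ge4$. The form
\[
k_1^2k_2^2+k_2^2k_3^2+k_3^2k_1^2+k_4^4-4k_1k_2k_3k_4
\]
of Choi and Lam \cite{CL} is nonnegative and does not lie in the closed cone $\Sigma$. Adding a small multiple of $|k|^4$ gives a positive definite form whose negative is not the Burnett form of any medium.

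\smallskip
{\em Isotropy to any order.} We have $|k|^4=\sum_{i,j}(k_ik_j)^2\in\Sigma^\circ$, because this representation has a positive definite Gram matrix in the monomial basis. Corollary \ref{cor} thus applies to $\Omega^2=|k|\tanh|k|=|k|^2-\frac13|k|^4+\dots$. For any $M$, a composite in $\R^3$ with a cubic cell follows this isotropic law with error $O(\eps)$ up to times $\eps^{-M}$.

\smallskip
{\em Fourth order models.} Let $P_1$ be positive definite and $-P_2\in\Sigma^\circ$. By the decomposition lemma of Dohnal, Lamacz and Schweizer \cite[Lemma 2.5]{DLS2}, we can write $P_2=F-EP_1$ with nonnegative forms $E\in\cH_1$ and $F\in\cH_2$. Their well-posed fourth order equation has the dispersion law $\Omega^2=(P_1+F)/(1+E)$, and they justify it up to times of order $\eps^{-2}$. By Corollary \ref{cor}, for $d\ge3$ and every $M$ there is a composite for which this same equation has error $O(\eps)$ up to times $\eps^{-M}$.

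\subsubsection*{Remaining cases}

Our results do not decide the following three questions. The first is which boundary points of the sets in Theorems \ref{thm:main} and \ref{thm:fourth} are attained. The second is whether $P_3,P_4,\dots$ are constrained for $d=2$, where the tubes of Lemma \ref{lem:tubes} cannot pass each other. The third concerns the size of $P_2$ when both the cell and the phases are fixed, as in \cite{AY}. In that setting Theorem \ref{thm:fourth} gives the possible directions of $P_2$, but not its largest multiples.

\end{document}
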